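\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{mainclly}[mainthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}

\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}

\title{On the Singularities of Topologically Stable Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{Primary MSC code: 37C10, secondary MSC codes: 37C20, 37B20. Keywords: Flows, topological stability, attached singularities, chain recurrence.}

\begin{document}

\begin{abstract}
We study the singularities that a topologically stable flow can have. We prove that a topologically stable vector field on a closed manifold has finitely many singularities, and that each of them is isolated in the chain-recurrent set. M. Hurley reached this conclusion in 1986 under additional conditions. Here nothing is assumed about the singularities or the orbits near them, and the semiconjugacies need only be defined on non-wandering sets and send orbits into orbits. We also give a sharp bound for the length of a chain of singularities, and we treat the isolated transitive sets of flows that are merely continuous.
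\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Topological stability is the $C^0$ counterpart of structural stability. A system has this property if every $C^0$-close system can be mapped onto it, orbit by orbit, by a continuous map close to the identity; see Section \ref{statements} for the definition. The notion is due to P. Walters \cite{Wa}, who proved that Anosov diffeomorphisms enjoy it. Z. Nitecki \cite{Ni} extended this to Axiom A diffeomorphisms with strong transversality. The corresponding results for flows are in \cite{KM1} and \cite{Ro}.

The converse problem asks how much of the hyperbolic picture is forced by topological stability. M. Hurley \cite{H1} obtained several necessary conditions, among them the finiteness of the number of chain components, and P. Fleming and M. Hurley \cite{FH} proved a converse theorem for flows on surfaces. For flows, a basic feature of the hyperbolic picture is that the singularities are separated from the rest of the recurrence. This separation was a main difficulty in the $C^1$ stability conjecture, and S. Hayashi \cite{Ha} obtained it there with his connecting lemma. The analogous problem for topological stability is the following.

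\medskip
\noindent\textbf{Problem.} \emph{Does every topologically stable vector field have finitely many singularities, each of them isolated in the chain-recurrent set?}
\medskip

Hurley devoted the paper \cite{H2} to this problem and gave a positive answer under additional conditions.\footnote{Our description of \cite{H2} follows its abstract, which speaks of ``fairly general conditions''. No result of that paper is used here.} The answer is also positive if the vector field is in addition $C^1$ structurally stable, by L. Wen \cite{We}, or if it lies in the $C^1$ interior of the topologically stable ones, by K. Moriyasu, K. Sakai and N. Sumi \cite{MSS}. To our knowledge the general case has remained open. The trouble is that topological stability gives no hyperbolicity. A priori a singularity could be a limit of other singularities, of periodic orbits and of horseshoes of all sizes, and then there is no stable manifold to work with.

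The same question has been studied for the shadowing property. M. Komuro \cite{Ko} treated geometric Lorenz attractors, and X. Wen and L. Wen \cite{WW} treated singular hyperbolic sets. A. Arbieto, A. M. L\'opez, E. Rego and Y. S\'anchez \cite{ALRS} removed the global tangent structure. They showed that a chain-recurrent set with an attached hyperbolic singularity of stable or unstable index one cannot have the shadowing property. Their idea is to repeat one excursion from the singularity many times, which produces more homoclinic loops than the singularity can carry. Some restriction on the singularity is necessary: S. Murakami \cite{Mu} constructed a flow on $S^4$ whose chain-recurrent set has the shadowing property and an attached hyperbolic singularity.

Here we use the idea of \cite{ALRS} to answer the Problem affirmatively, with no restriction on the singularities. The precise statements follow.

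\section{Statement of the Results}\label{statements}

Let $M$ be a closed, connected, smooth Riemannian manifold of dimension $n\geq 2$, with distance $d$. A \emph{vector field} $X$ on $M$ is assumed to be continuous and uniquely integrable, as is every $C^1$ or Lipschitz one. We write $X_t$ for its flow, $O(x)$ for the orbit of $x$, $\Omega(X)$ for the non-wandering set and $\|\cdot\|$ for the uniform norm. The zeros of $X$ are its \emph{singularities}, and the other points are \emph{regular}. Periodic orbits are regular by convention.

We write $x\rightsquigarrow y$ if for every $\de>0$ there are points $x=x_0,\dots,x_N=y$, with $N\geq1$, and times $t_i\geq 1$ such that $d(X_{t_i}(x_i),x_{i+1})<\de$. The \emph{chain-recurrent set} is $CR(X)=\{x;\ x\rightsquigarrow x\}$. The classes of the relation $x\rightsquigarrow y\rightsquigarrow x$ are the \emph{chain components}. A singularity is \emph{attached} to a set if it is a limit of regular points of that set. A compact invariant set $\Lambda$ is \emph{transitive} if $\Lambda=\omega(x)$ for some $x\in\Lambda$.

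\begin{definition}[Topological stability]\label{defts}
$X$ is \emph{topologically stable} if for every $\eps>0$ there is $\de>0$ with the following property. For every smooth vector field $Y$ with $\|X-Y\|<\de$ there is a continuous map $h:M\to M$ such that, for all $x\in M$ and $t\in\R$,
$$d(h(x),x)<\eps\quad\textrm{and}\quad h(Y_t(x))=X_{\alpha_x(t)}(h(x)),$$
where $\alpha_x$ is an increasing homeomorphism of $\R$ fixing $0$.
\end{definition}

Several variants of this definition are in use. To cover them at once, we prove the main theorem under a weaker hypothesis.

\begin{definition}[Weak stability]\label{defws}
$X$ is \emph{weakly stable} if for every $\eps>0$ there is $\de>0$ with the following property. For every smooth vector field $Y$ with $\|X-Y\|<\de$ there is a continuous map $h:\Omega(Y)\to M$ such that
\begin{enumerate}
\item $d(h(x),x)<\eps$ for every $x\in\Omega(Y)$;
\item $h$ maps each orbit of $Y$ in $\Omega(Y)$ into an orbit of $X$;
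\item $h(\Omega(Y))$ meets every non-empty compact invariant set of $X$.
\end{enumerate}
\end{definition}

\begin{rmk}\label{variants}
Let $h:M\to M$ be continuous and close to the identity, and suppose that it maps orbits of $Y$ into orbits of $X$. Then $h$ is homotopic to the identity, hence onto. If $K$ is compact and invariant and $h(x)\in K$, then $h(\omega(x))\subset K$. So $h|_{\Omega(Y)}$ satisfies (3). Thus topological stability implies weak stability, even if one only asks in Definition \ref{defts} that orbits go into orbits. Condition (3) also holds if $h$ maps $\Omega(Y)$ onto $\Omega(X)$, so topological $\Omega$-stability (compare \cite{KM2}) is covered too.
\end{rmk}

\begin{mainthm}\label{main}
Let $X$ be a weakly stable vector field on $M$. Then $X$ has finitely many chain components. Each of them is either a single singularity, or a transitive set without singularities in which the periodic orbits are dense.
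\end{mainthm}

Let us describe the proof. Suppose that a singularity $\si$ shares a chain component with regular points. As in \cite{ALRS}, we repeat an excursion that leaves $\si$ and comes back. There the repetitions exceed a bound on the homoclinic loops. No such bound is available to us, and the dimension of $M$ takes its place. We build a tube of periodic orbits of a nearby vector field which passes $n-1$ times by $\si$, in such a way that the $i$-th transverse coordinate controls how close the $i$-th passage is. The passage times of the corresponding orbits of $X$ then vary independently. This forces these orbits, which are periodic, to fill an open set, and that is incompatible with weak stability.

The answer to the Problem follows.

\begin{mainclly}\label{cor}
Let $X$ be a topologically stable vector field on $M$. Then $X$ has finitely many singularities, and each of them is an isolated point of $CR(X)$. If $CR(X)=M$, for instance if $X$ preserves volume, then $X$ has no singularities and $\chi(M)=0$.
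\end{mainclly}

The same mechanism restricts the connections between different singularities. For a Morse-Smale flow the unstable dimension drops from one singularity to the next along a chain. The resulting bound survives, although now the singularities come with no unstable dimension.

\begin{mainthm}\label{chains}
Let $X$ be a topologically stable vector field on $M$, with $n\geq 3$. If $\si_0\rightsquigarrow\si_1\rightsquigarrow\dots\rightsquigarrow\si_k$ are distinct singularities, then $k\leq n$.
\end{mainthm}

\begin{example}
The bound is attained. The gradient of $\cos x_1+\dots+\cos x_n$ on the $n$-torus is Morse-Smale, hence topologically stable (see \cite{Ro}). Moving one coordinate at a time, one goes from the source to the sink along $n$ consecutive connecting orbits.
\end{example}

Finally, we consider continuous flows $\phi$ on closed topological manifolds. Topological stability is defined as in Definition \ref{defts}, with $Y$ replaced by any continuous flow $\psi$ such that $d(\psi_t(x),\phi_t(x))<\de$ for all $x$ and all $|t|\leq1$. Here we do not know how to turn a chain into an orbit of a nearby flow, so the result is only partial. Recall that a compact invariant set is \emph{isolated} if it is the largest invariant subset of one of its neighborhoods.

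\begin{mainthm}\label{continuous}
Let $\phi$ be a topologically stable continuous flow on a closed topological manifold of dimension $n\geq2$. If an isolated transitive set of $\phi$ contains a fixed point, then it is reduced to that point. In particular, if $\phi$ is transitive, then it has no fixed points.
\end{mainthm}

Section \ref{prel} collects the known facts that we need. Section \ref{proofs} contains the proofs of Theorem \ref{main}, Corollary \ref{cor} and Theorem \ref{chains}. Theorem \ref{continuous} is proved in Section \ref{sectioncont}, and Section \ref{further} lists some questions.

\section{Preliminaries}\label{prel}

We gather here the tools used in the proofs.

\vspace{0.1in}
\textit{Chain Components.}
\vspace{0.1in}

The following facts are in \cite{Co}. The chain components are compact and invariant, and they are the connected components of $CR(X)$. Each $\alpha$-limit or $\omega$-limit set lies in one of them. Two points of a chain component $\Lambda$ are joined by arbitrarily fine chains inside $\Lambda$.

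We also need two theorems. The first one is due to de Oliveira \cite{dO}, after work of Smale, Shub and Zeeman; see also \cite[Theorem 6.1]{BR}.

\begin{theorem}\label{density}
Every vector field on $M$ is a uniform limit of smooth Axiom A vector fields.
\end{theorem}

For such a field $Y$, the set $\Omega(Y)$ is a finite union of transitive sets. If $n=2$, each of these sets is a single orbit.

\begin{theorem}[\cite{FP}]\label{lyapunov}
For every continuous, uniquely integrable vector field $X$ on $M$ there is a smooth function $L:M\to\R$ with $dL(X)<0$ on $M\setminus CR(X)$.
\end{theorem}

\vspace{0.1in}
\textit{Approximate Orbits.}
\vspace{0.1in}

A \emph{$\de$-orbit} is a piecewise $C^1$ curve $\gamma$ with $|\gamma'(t)-X(\gamma(t))|<\de$, for both one-sided derivatives at the corners. Its domain is a compact interval or a circle $\R/T\Z$. In the second case we call it \emph{closed}, and we also regard it as a periodic map on $\R$. We use the following elementary facts.

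\begin{enumerate}
\item[(O1)] Given $\eps,T>0$, if $\de$ is small then every $\de$-orbit satisfies
$$d(\gamma(t+s),X_s(\gamma(t)))<\eps\quad\textrm{for } 0\leq s\leq T.$$
This follows from the Arzel\`a-Ascoli theorem and unique integrability.
\item[(O2)] If $x\rightsquigarrow y$, then for every $\de>0$ there is a $\de$-orbit from $x$ to $y$. Indeed, take a fine chain and spread each jump over a time interval of fixed length. If $x$ and $y$ lie in a chain component $\Lambda$, the $\de$-orbit can be taken in any given neighborhood of $\Lambda$.
\item[(O3)] A $\de$-orbit is a uniform limit of smooth $\de$-orbits, because the condition on the velocity is open and convex. By general position these can be taken embedded if $n\geq3$, and immersed with finitely many transverse double points if $n=2$.
\item[(O4)] A smooth embedded $\de$-orbit $\gamma$ is an integral curve of a smooth vector field $Y$ with $\|X-Y\|<\de$. If $\Phi(t,u)$, $u\in\R^{n-1}$, is a tubular neighborhood with $\Phi(t,0)=\gamma(t)$, one can take $Y=\partial\Phi/\partial t$ near $\gamma$. To see this, glue a local extension of $\gamma'$ to a smooth approximation of $X$ by a partition of unity.
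\end{enumerate}

Note also that a smooth compact path in $\{|X|<\de\}$ is a $\de$-orbit if it is run slowly enough.

\vspace{0.1in}
\textit{Flow Boxes and Elapsed Time.}
\vspace{0.1in}

Let $\phi$ be a continuous flow on a manifold. We call its fixed points singularities too. A \emph{flow box around $p$} is a neighborhood $V=\phi_{[-3a,3a]}(S)$ of $p$, where $a>0$, the set $S$ is compact and contains $p$, and $(x,s)\mapsto\phi_s(x)$ is injective on $S\times[-3a,3a]$. Every regular point has arbitrarily small flow boxes \cite{Wh}. For $w=\phi_s(x)\in V$, we call $\pi(w)=x$ the \emph{foot} and $\ell(w)=s$ the \emph{height} of $w$. Both are continuous. The fibers of $\pi$ are the \emph{plaques}. A \emph{crossing time} of a point $z$ is a time $s$ with $\phi_s(z)\in S$. Distinct crossing times differ by more than $6a$.

\begin{lemma}\label{lift}
Let $c:[t_0,t_1]\to M$ be continuous.
\begin{enumerate}
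\item If $c$ lies in a regular orbit $O(z)$, then $c(t)=\phi_{\alpha(t)}(z)$ for a continuous function $\alpha$, called a lift of $c$. The elapsed time $\alpha(t_1)-\alpha(t_0)$ depends only on $c$.
\item Among paths that lie in a regular orbit, the elapsed time is continuous for uniform convergence.
\item If $c((t_0,t_1))$ lies in an orbit and $c(t_0)$ is regular, then $c(t_0)$ lies in that orbit.
\end{enumerate}
\end{lemma}

\begin{proof}
An orbit meets only countably many plaques of a flow box. So a connected subset of an orbit that is contained in the box lies in one plaque. Plaques are compact, and (3) follows. For (1), cut $c$ into finitely many pieces, each in the interior of a flow box, and let $\alpha$ vary on each piece as the height does. Two lifts differ by a constant, since $\{s;\ \phi_s(z)=z\}$ is discrete. The elapsed time is the sum of the increments of the heights. The same boxes serve for all nearby paths, which gives (2).
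\end{proof}

\vspace{0.1in}
\textit{Dimension.}
\vspace{0.1in}

A family of pairs $(F_i,G_i)$ of disjoint closed subsets of a space $C$ is \emph{essential} if $\bigcap_i P_i\neq\emptyset$ whenever each $P_i$ is a closed set separating $F_i$ from $G_i$. In the following classical facts all spaces are compact and metrizable. See \cite{HW} and \cite{En}, and \cite{Hu} for (D4).

\begin{enumerate}
\item[(D1)] The pairs of opposite faces of a cube form an essential family. Every space of dimension at least $m$ has an essential family of $m$ pairs.
\item[(D2)] If $\dim K<m$, then every continuous map $K\to\R^m$ is a uniform limit of continuous maps that omit a given point.
\item[(D3)] A continuous surjection with finite fibers does not lower dimension.
\item[(D4)] $\dim (K\times[0,1])=\dim K+1$ if $K\neq\emptyset$.
\item[(D5)] A compact subset of an $n$-manifold has dimension $n$ if and only if it has non-empty interior.
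\end{enumerate}

\section{Proof of Theorem A, Corollary B and Theorem C}\label{proofs}

The proofs are divided into lemmas. The first one turns $n-1$ passages near singularities into an open set of orbits, and it is used for all three theorems. The second one controls the direction of time, about which weak stability says nothing. We then describe the chain components, and finally we construct the tube of periodic orbits.

\begin{lemma}\label{overflow}
Let $\phi$ be a continuous flow on an $n$-manifold $M$, with $n\geq2$, and let $V_1,\dots,V_n$ be flow boxes. Let $(F_i,G_i)_{i=1}^{n-1}$ be an essential family in a compact metric space $C$. Let $v_1<\dots<v_n$, let $a\geq0$, and let $c_y(t)\in M$ depend continuously on $(y,t)\in C\times[v_1,v_n]$. Suppose that:
\begin{enumerate}
\item[(a)] $c_y(v_i)\in V_i$ for all $y$ and $i$;
\item[(b)] if $y\notin F_i$, then $c_y|_{[v_i,v_{i+1}]}$ lies in one orbit, and its lift satisfies
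$$\alpha(v_i)-a\leq\alpha(t)\leq\alpha(v_{i+1})+a;$$
\item[(c)] if $y\in F_i$, then $c_y([v_i,v_{i+1}])$ contains a singularity.
\end{enumerate}
Then the union of the orbits of the points $c_y(v_1)$, with $y\notin\bigcup_iF_i$, has non-empty interior.
\end{lemma}

\begin{proof}
Let $x_i(y)$ and $\ell_i(y)$ be the foot and the height of $c_y(v_i)$ in $V_i$. For $y\notin F_i$, let $E_i(y)$ be the elapsed time of $c_y|_{[v_i,v_{i+1}]}$, and put $r_i=E_i+\ell_i-\ell_{i+1}$. By Lemma \ref{lift}, the function $r_i$ is continuous on $C\setminus F_i$. Moreover,
\begin{equation}\label{return}
\phi_{r_i(y)}(x_i(y))=x_{i+1}(y).
\end{equation}

We claim that $r_i(y)\to+\infty$ as $y$ tends to $F_i$. Otherwise there are $y_j\to y\in F_i$ and $E>0$ with $E_i(y_j)\leq E$. By (b), the paths $c_{y_j}|_{[v_i,v_{i+1}]}$ lie in $\phi_{[-a,E+a]}(V_i)$. This set is compact and has no singularities, so passing to the limit contradicts (c).

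Fix $R$ such that $r_i<R-1$ on $G_i$ for every $i$. By the claim, the set
$$C'=\Big\{y\notin\bigcup_iF_i;\ |r_i(y)-R|\leq1\textrm{ for all }i\Big\}$$
is compact. Let $K$ be its image under $(x_1,r_1,\dots,r_{n-1})$.

Suppose that $\dim K<n-1$. Apply (D2) to the projection $K\to\R^{n-1}$ and pull back to $C'$. We obtain continuous functions $w_i:C'\to[-\frac12,\frac12]$ such that the equations $r_i+w_i=R$ have no common solution in $C'$. Extend each $w_i$ to $C$ with the same bound, and put
$$P_i=\{y\notin F_i;\ r_i(y)+w_i(y)=R\}.$$
The complement of $P_i$ is the disjoint union of the open sets $F_i\cup\{r_i+w_i>R\}$ and $\{r_i+w_i<R\}$, and the second one contains $G_i$. So $P_i$ is closed and separates $F_i$ from $G_i$. A point of $\bigcap_i P_i$ would lie in $C'$, hence $\bigcap_iP_i=\emptyset$. This is impossible, since the family is essential. Therefore $\dim K\geq n-1$.

The projection $K\to x_1(C')$ has finite fibers. Indeed, by \eqref{return}, once $x_i$ is known the number $r_i$ is one of its finitely many crossing times for $V_{i+1}$ in $[R-1,R+1]$, and it determines $x_{i+1}$. By (D3), $\dim x_1(C')\geq n-1$. By (D4) and (D5), the union of the plaques of $V_1$ through $x_1(C')$ has non-empty interior.
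\end{proof}

The next lemma says that a path which lies in an orbit and follows an approximate orbit cannot cross a flow box backwards.

\begin{lemma}\label{forward}
Let $p$ be a regular point of $X$. There are a flow box $V=X_{[-3a,3a]}(S)$ around $p$ and $e>0$ with the following properties. Every singularity is at distance greater than $e$ from $V$. Every point within $2e$ of $p$ lies in $V$ and has height in $(-a/4,a/4)$.

Moreover, let $\gamma$ be an $e$-orbit and let $c(t)=X_{\alpha(t)}(z)$, with $\alpha$ continuous, satisfy $d(c(t),\gamma(t))\leq e$ for all $t$. Call $v$ a \emph{visit} if $d(\gamma(v),p)\leq e$, and associate to it the crossing time $s(v)=\alpha(v)-\ell(c(v))$. Then:
\begin{enumerate}
\item If $v$ is a visit, then $\alpha(t)>\alpha(v)-a$ for $t\geq v$, and $\alpha(t)<\alpha(v)+a$ for $t\leq v$.
\item If $v$ and $v'\geq v+2a$ are visits, then $s(v')>s(v)$.
\item If $s$ is a crossing time of $z$, and $\alpha$ goes from $s$ to $s+a$ during $[t,t']$ without leaving $[s,s+a]$, then $t'-t\geq a/4$.
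\item If $\gamma$ and $c$ are both $T$-periodic and there is a visit, then $O(z)$ is a periodic orbit and it is the image of $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a smooth function $\theta$ and a compact neighborhood $Q$ of $p$ on which $1<d\theta(X)<2$. Let $V$ be a flow box around $p$ in the interior of $Q$. By (O1) and compactness, we can take $e$ so small that:
\begin{itemize}
\item if $w\in V$ and $d(w,w')\leq e$, then $w'\in Q$ and $|\theta(w)-\theta(w')|<a/4$;
\item $1<(\theta\circ\gamma)'<2$ while an $e$-orbit $\gamma$ is in $Q$;
\item if $v$ is a visit of an $e$-orbit $\gamma$ and $0\leq r\leq2a$, then every point within $e$ of $\gamma(v+r)$ lies in $V$, and its height differs from $r$ by less than $a/4$.
\end{itemize}
The first two assertions follow.

Consider a time interval during which $c$ stays in $V$. Then $\gamma$ stays in $Q$, so $\theta\circ\gamma$ increases with speed less than $2$. The increments of $\theta\circ c$ and $\theta\circ\gamma$ differ by less than $a/2$. If $\alpha$ decreased by $a$, then $\theta\circ c$ would decrease by more than $a$, which is impossible. If $\alpha$ increases by $a$, then $\theta\circ\gamma$ increases by more than $a/2$, and this takes time at least $a/4$. This proves (3). If (1) failed, there would be an interval on which $\alpha$ decreases by $a$ without leaving $[\alpha(v)-a,\alpha(v)+a]$. There $c$ stays in $V$, so (1) holds.

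For (2), the path $c|_{[v,v+2a]}$ lies in one plaque, so $\alpha(v+2a)>s(v)+7a/4$. By (1) applied to $v'$, we have $\alpha(v+2a)<\alpha(v')+a<s(v')+5a/4$. Thus $s(v')>s(v)$.

For (4), apply (2) with $v'=v+jT$ and $j$ large. Since $c(v')=c(v)$, the number $\alpha(v')-\alpha(v)=s(v')-s(v)>0$ is a period of $z$, and $c$ covers $O(z)$.
\end{proof}

From now until the end of the proof of Theorem \ref{main}, the vector field $X$ is weakly stable. The next lemma extends a result of Hurley \cite{H1} to this hypothesis.

\begin{lemma}\label{finite}
$X$ has finitely many chain components.
\end{lemma}

\begin{proof}
By Theorem \ref{density}, there is an Axiom A vector field $Y$ with a map $h$ as in Definition \ref{defws}. The set $\Omega(Y)$ is a finite union of orbit closures. Hence $h(\Omega(Y))$ is contained in a finite union of orbit closures of $X$. An orbit closure is the union of an orbit and its two limit sets, so it meets at most three chain components. On the other hand, $h(\Omega(Y))$ meets all of them.
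\end{proof}

Thus every chain component $\Lambda$ has a compact neighborhood $N$ with $N\cap CR(X)=\Lambda$.

\begin{lemma}\label{singular}
A chain component $\Lambda$ that consists of singularities is a single point.
\end{lemma}

\begin{proof}
Take $N$ as above, and $\eps>0$ such that the $\eps$-neighborhood of $\Lambda$ lies in $N$. Let $\de$ be given by weak stability and $L$ by Theorem \ref{lyapunov}. Let $\beta:M\to[0,1]$ be smooth, supported in $\{|X|<\de/3\}$ and equal to $1$ on an open set $U\supset\Lambda$. We have $dL(X)<0$ on the compact set $N\setminus U$. So there are a smooth vector field $X'$ with $\|X-X'\|<\de/3$ and a Morse function $L'$ such that $dL'(X')<0$ on $N\setminus U$. For small $\lambda>0$, the field
$$Y=(1-\beta)X'-\lambda\beta\nabla L'$$
satisfies $\|X-Y\|<\de$. On $N$ we have $dL'(Y)<0$, except at the critical points of $L'$.

Let $h$ be associated to $Y$, and let $z\in\Lambda$. By Definition \ref{defws}, the set $h^{-1}(z)$ is non-empty, compact, $Y$-invariant and contained in $N$. At a point of this set where $L'$ is largest we have $dL'(Y)=0$. So each of the disjoint sets $h^{-1}(z)$ contains a critical point of $L'$. Hence $\Lambda$ is finite, and being connected it is a point.
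\end{proof}

\begin{lemma}\label{closing}
Suppose that $n\geq3$.
\begin{enumerate}
\item A chain component $\Lambda$ with a regular point contains, for every $\eps>0$, a periodic orbit that is $2\eps$-dense in $\Lambda$.
\item The set of periodic points of $X$ has empty interior.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply Lemma \ref{forward} to a regular point $p\in\Lambda$. We may assume that $\eps\leq e$ and that the $2\eps$-neighborhood of $\Lambda$ lies in $N$. Let $\de\leq e$ be given by weak stability. By (O2) and (O3), there is a smooth embedded closed $\de$-orbit $\gamma$ in the $\eps$-neighborhood of $\Lambda$ that passes within $\eps$ of every point of $\Lambda$. In particular it has a visit. By (O4), it is a periodic orbit of some $Y$ with $\|X-Y\|<\de$. The path $h\circ\gamma$ lies in one orbit of $X$, which is regular because it meets $V$. By Lemma \ref{forward}(4), its image is a periodic orbit. This orbit lies in $N\cap CR(X)=\Lambda$ and is $2\eps$-dense there.

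(2) Suppose that an open set consists of periodic points. By Baire's theorem it contains a ball $U$ on which the periods are bounded by some $T$. Being connected, $U$ lies in one chain component. Take $x,x'\in U$ on different orbits. If $W\subset U$ and $W'$ are small neighborhoods of $x$ and $x'$, then $X_{[0,T]}(W)\cap W'=\emptyset$. So no orbit meets both $W$ and $W'$, which contradicts (1).
\end{proof}

We come to the main step.

\begin{lemma}\label{key}
Suppose that $n\geq3$. A chain component $\Lambda$ with a regular point contains no singularity.
\end{lemma}

\begin{proof}
Suppose that $\si\in\Lambda$ is a singularity. By Lemma \ref{closing}, there is a periodic orbit $A\subset\Lambda$. Fix $p\in A$ and take $V$, $S$, $a$ and $e$ from Lemma \ref{forward}. Reducing $e$, we may assume that $d(\si,A)>3e$. Let $\de\leq e$ be given by weak stability for $\eps=e/3$. Let $B$ be an open coordinate ball centered at $\si$, of diameter less than $e/3$, on which $|X|<\de/3$.

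\vspace{0.1in}
\textit{Step 1: repeating the excursion.} By (O2), there are $\de/3$-orbits $\eta$ from $B$ to $p$ and $\eta'$ from $p$ to $B$. After a small perturbation they avoid $\si$. Let $\Pi_k$ be the excursion formed by $\eta$, then $2k$ turns around $A$, then $\eta'$.

We may assume that $\Pi_0$, closed up inside $B$, preserves the orientation of $M$. If it does not, replace $\eta$ by the concatenation of $\eta$, $\eta'$, a slow path in $B\setminus\{\si\}$, and $\eta$ again. Since the number of turns is even, every $\Pi_k$ then preserves orientation.

Let $D\subset B$ be a closed round ball centered at $\si$ and disjoint from $\eta$ and $\eta'$. Choose slow paths $\zeta_1,\dots,\zeta_{n-1}$ in $B$ from the end of $\eta'$ to the beginning of $\eta$. We require that each $\zeta_i$ meets $D$ at exactly one instant, and that near this instant it is a straight segment tangent to $\partial D$, run at constant speed. We take the $n-1$ points of tangency distinct. Consider the closed $\de/3$-orbit
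$$\Pi_1\,\zeta_1\,\Pi_k\,\zeta_2\,\Pi_1\,\zeta_3\cdots\Pi_1\,\zeta_{n-1},$$
in which the second excursion is $\Pi_k$ and all the others are $\Pi_1$. Let $T$ be its duration, let $t_1<\dots<t_{n-1}$ be the instants of tangency, and put $t_0=t_{n-1}-T$. The number $t_1-t_0$ does not depend on $k$. We fix
\begin{equation}\label{k}
k>2(t_1-t_0)/a.
\end{equation}

Applying (O3) away from the instants of tangency, we obtain a smooth embedded closed $\de/3$-orbit $\gamma$ that meets $D$ only at the times $t_i$. We make this perturbation smaller than $e$, so that the times at which the curve was at $p$ are visits of $\gamma$. Choose visits $v_i\in(t_{i-1},t_i)$ for $1\leq i\leq n-1$, and put $v_n=v_1+T$.

\vspace{0.1in}
\textit{Step 2: the tube.} In the coordinates of $B$, write $D=\{f\leq0\}$ with $f(x)=|x|^2-r^2$. Then $f\circ\gamma$ has a non-degenerate minimum, equal to $0$, at $t_i$. The differential of $f$ at $\gamma(t_i)$ defines a non-zero covector on the normal space of $\gamma$.

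The normal bundle of $\gamma$ is trivial, because $\gamma$ preserves orientation. Since $n-1\geq2$, the connected group $GL^+(n-1,\R)$ acts transitively on non-zero covectors. So there is a tubular neighborhood $\Phi:\R/T\Z\times\R^{n-1}\to M$ of $\gamma$ such that $d(f\circ\Phi)=du_i$ at $(t_i,0)$, for every $i$.

For small $u$, the function $f(\Phi(\cdot,u))$ has a unique minimum near $t_i$. The instant $t_i(u)$ of this minimum and its value $y_i(u)$ are smooth in $u$, and $dy_i=du_i$ at $0$. Hence $y=(y_1,\dots,y_{n-1})$ is a coordinate system near $0$, and we use it in place of $u$. Put
$$C=[0,b]^{n-1},\qquad F_i=\{y\in C;\ y_i=0\},\qquad G_i=\{y\in C;\ y_i=b\}.$$
Let $Y^0$ be given by (O4), with $\|X-Y^0\|<\de/3$. If $b>0$ is small, then for every $y\in C$:
\begin{itemize}
\item $\Phi(\cdot,y)$ is a periodic orbit of $Y^0$, and $d(\Phi(t,y),\gamma(t))<e/3$ for all $t$;
\item if $y\notin F_i$, then $\Phi([v_i,v_{i+1}],y)$ is disjoint from $D$;
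\item if $y\in F_i$, then this arc meets $D$ exactly at the instant $t_i(y)$.
\end{itemize}

\vspace{0.1in}
\textit{Step 3: collapsing $D$.} Let $\kappa:M\to M$ be a continuous map which is the identity outside a compact subset of $B$ and radial in $B$, which sends $D$ to $\si$, and which maps $M\setminus D$ diffeomorphically onto $M\setminus\{\si\}$. On $M\setminus\{\si\}$ put $Y=\rho\,\kappa_*Y^0$, where $\rho$ is smooth, takes values in $(0,1]$ and equals $1$ outside $B$. Since $|Y^0|<2\de/3$ on $B$, we can choose $\rho$ so that $|Y|<2\de/3$ on $B\setminus\{\si\}$. We also let $\rho$ decay so fast at $\si$ that $Y$ extends smoothly by $Y(\si)=0$. Then $\|X-Y\|<\de$. Let $h$ be given by weak stability.

The map $\kappa$ sends arcs of orbits of $Y^0$ that avoid $D$ to arcs of orbits of $Y$. So $\kappa\circ\Phi(\cdot,y)$ describes a periodic orbit of $Y$ whenever $y\notin\bigcup_iF_i$. These parameters are dense in $C$, hence $\kappa(\Phi(\R/T\Z\times C))\subset\Omega(Y)$. Define
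$$c_y(t)=h(\kappa(\Phi(t,y)))\qquad\textrm{and}\qquad z=h(\si).$$
The point $c_y(t)$ depends continuously on $(y,t)$, and $d(c_y(t),\gamma(t))<e$. The path $c_y$ lies in one orbit of $X$ on every interval on which $\Phi(\cdot,y)$ avoids $D$. If $y\in F_i$, then $c_y(t_i(y))=z$. Finally, $d(z,\si)<e/3$, so $z\notin V$ and $d(z,A)>2e$.

\vspace{0.1in}
\textit{Step 4: $z$ is a singularity.} Suppose that $z$ is regular. By Lemma \ref{lift}(3), the whole closed path $c_0$ lies in $O(z)$. Write $c_0(t)=X_{\alpha(t)}(z)$. By Lemma \ref{forward}(4), the orbit $O(z)$ is periodic. Let $\nu$ be the number of crossing times of $z$ in one minimal period.

During the $2k$ turns of $\Pi_k$ around $A$, the path $c_0$ stays within $2e$ of $A$, so it avoids $z$. Hence $\alpha$ stays in an interval $J$ between two consecutive returns of $z$ to itself. These turns contain $2k+1$ visits, spaced by the period of $A$, which exceeds $6a$. By Lemma \ref{forward}(2), they give $2k+1$ distinct crossing times $s(v)$. These belong to $J$, because the arc of orbit between the times $\alpha(v)$ and $s(v)$ lies in $V$. Thus $\nu>2k$.

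Now consider $[t_0,t_1]$, at whose endpoints $c_0$ equals $z$. Since $z\notin V$, neither $\alpha(t_0)$ nor $\alpha(t_1)$ is within $a$ of $\alpha(v_1)$. So Lemma \ref{forward}(1) gives $\alpha(t_0)<\alpha(v_1)<\alpha(t_1)$. Therefore $[\alpha(t_0),\alpha(t_1)]$ consists of one or more full periods. It contains $\nu$ disjoint intervals $[s,s+a]$, with $s$ a crossing time. The function $\alpha$ traverses them during disjoint subintervals of $[t_0,t_1]$. By Lemma \ref{forward}(3), we get $\nu\leq4(t_1-t_0)/a$. The two estimates contradict \eqref{k}.

\vspace{0.1in}
\textit{Step 5: conclusion.} We apply Lemma \ref{overflow}, with $V_i=V$ for all $i$. The family $(F_i,G_i)$ is essential by (D1). Condition (a) holds because the $v_i$ are visits, condition (b) by Lemma \ref{forward}(1), and condition (c) by Step 4. So the orbits of the points $c_y(v_1)$, with $y\notin\bigcup_iF_i$, cover a non-empty open set. For such $y$, the closed path $c_y$ lies in one orbit, which is periodic by Lemma \ref{forward}(4). This contradicts Lemma \ref{closing}(2).
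\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{finite} and \ref{singular}, it remains to study a chain component $\Lambda$ with a regular point. Suppose first that $n\geq3$. By Lemma \ref{key}, the set $\Lambda$ has no singularities. By Lemma \ref{closing}(1), any two non-empty open subsets of $\Lambda$ meet a common periodic orbit in $\Lambda$. So the periodic orbits are dense in $\Lambda$, and $\Lambda$ is transitive by Baire's theorem.

Suppose now that $n=2$. For $Y$ as in Theorem \ref{density}, the set $h(\Omega(Y))$ lies in finitely many orbits of $X$, and it meets every compact orbit. So $X$ has finitely many compact orbits.

Let $p\in\Lambda$ be regular. By (O2) and (O3), there is a closed $\de$-orbit near $\Lambda$, with finitely many transverse double points, based at a simple point near $p$. Erase, one after the other, the subloops that do not contain the base point. What remains is a simple closed $\de$-orbit. At each corner the two velocities are independent, so rounding the corners gives a smooth embedded closed $\de$-orbit passing near $p$. As in Lemma \ref{closing}(1), we obtain periodic orbits in $\Lambda$ arbitrarily close to $p$. Since there are finitely many of them, $p$ is periodic. Thus the connected set $\Lambda$ is a finite union of compact orbits, so it is a single periodic orbit.
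\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Remark \ref{variants} and Theorem \ref{main}, every singularity is one of the finitely many chain components. This gives the first assertion. If $CR(X)=M$, then $CR(X)$ has no isolated points. So $X$ has no zeros, and $\chi(M)=0$ by the Poincar\'e-Hopf theorem.
\end{proof}

In the remaining proofs $h$ is as in Definition \ref{defts}. It therefore sends singularities to singularities, and orbits onto orbits preserving their orientation. This makes the collapse of Step 3 unnecessary.

\begin{proof}[Proof of Theorem \ref{chains}]
Suppose that $k\geq n+1$. By Corollary \ref{cor}, there is $r>0$ such that distinct singularities are more than $2r$ apart. Every $\de$-orbit from $\si_{i-1}$ to $\si_i$ meets the set of points at distance $r$ from $\si_i$, which is compact and has no singularities. So there is a regular point $p_i$ such that, for every $\de>0$, some $\de$-orbit from $\si_{i-1}$ to $\si_i$ passes within $\de$ of $p_i$.

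For $1\leq i\leq n$, take a flow box $V_i$ around $p_i$. Fix $0<\eps<r$ such that each $V_i$ contains the ball of radius $2\eps$ about $p_i$, and let $\de$ be given by topological stability. Let $B_i$ be an open ball about $\si_i$, of radius less than $\eps$, on which $|X|<\de/3$. By (O3), there are a smooth embedded $\de/3$-orbit $\gamma$ and interior times
$$v_1<t_1<v_2<\dots<v_n<t_n$$
with $d(\gamma(v_i),p_i)<\eps$ and $\gamma(t_i)\in B_i$. Take a tubular neighborhood $\Phi$ and a field $Y^0$ as in (O4), with $\|X-Y^0\|<\de/3$. Let $C=[0,b]^{n-1}$, $F_i$ and $G_i$ be as before. For $b$ small, every $\Phi(\cdot,y)$ with $y\in C$ is an integral curve of $Y^0$ that satisfies the same conditions as $\gamma$ at the times $v_i$ and $t_i$.

Let $\rho:M\to[0,1]$ be smooth, equal to $1$ outside $\bigcup_iB_i$, and with zero set
$$\Phi(\{t_n\}\times C)\cup\bigcup_{i=1}^{n-1}\Phi(\{t_i\}\times F_i).$$
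Then $Y=\rho Y^0$ satisfies $\|X-Y\|<\de$. The paths $c_y(t)=h(\Phi(t,y))$ satisfy the hypotheses of Lemma \ref{overflow} with $a=0$. If $y\notin\bigcup_iF_i$, the forward $Y$-orbit of $\Phi(v_1,y)$ converges to the singularity $\Phi(t_n,y)$ of $Y$. So the forward $X$-orbit of $c_y(v_1)$ converges to a singularity within $2\eps$ of $\si_n$, that is, to $\si_n$. We conclude that there is a non-empty open set $U$ of points whose forward orbits converge to $\si_n$.

Take $x\in U$ and $0<\eps'<r$ such that $U$ contains the ball of radius $2\eps'$ about $x$. Let $\de'$ be given by topological stability for $\eps'$. Follow the orbit of $x$ until it is very close to $\si_n$, move slowly to $\si_n$, and continue along a $\de'/3$-orbit to $\si_{n+1}$. By (O3) and (O4), a small perturbation of this curve is an integral curve of a smooth field $\de'/3$-close to $X$. Multiply this field, as above, by a function that vanishes only at the end of the curve. We get a field $Y'$, with $\|X-Y'\|<\de'$, that has an orbit starting within $\eps'$ of $x$ and converging to a singularity within $\eps'$ of $\si_{n+1}$. The corresponding orbit of $X$ starts in $U$ and converges to $\si_{n+1}$. This is a contradiction.
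\end{proof}

\section{The continuous case}\label{sectioncont}

For a continuous flow we have no substitute for (O4). In a transitive set, however, a true orbit already repeats the excursions, and it is enough to change time near the fixed point. The device of stopping a flow on a closed set goes back to A. Beck \cite{Be}. We need the following form of it.

\begin{lemma}\label{stop}
Let $\si$ be a fixed point of a continuous flow $\phi$ on a closed manifold, and let $\de>0$. There is an open neighborhood $B$ of $\si$ with the following property. For every non-empty compact set $Z\subset B$ there is a continuous flow $\psi$ such that:
\begin{enumerate}
\item $d(\psi_t(x),\phi_t(x))<\de$ for all $x$ and all $|t|\leq1$;
\item the points of $Z$ are fixed by $\psi$;
\item if $x\notin Z$, the $\psi$-orbit of $x$ is $\phi_I(x)$, with the same orientation, where $I$ is the largest interval containing $0$ such that $\phi_I(x)\cap Z=\emptyset$.
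\end{enumerate}
\end{lemma}

\begin{proof}
Choose $B$ so that $\phi_{[-2,2]}(B)$ has diameter less than $\de$. Given $Z$, put
$$\rho(x)=\min\Big\{1,\ \lambda\inf_{s\in\R}\big(|s|+d(\phi_s(x),Z)\big)\Big\}.$$
This function is continuous, is $\lambda$-Lipschitz along orbits and vanishes exactly on $Z$. For large $\lambda$ it equals $1$ outside $B$. The equation $s'=\rho(\phi_s(x))$, with $s(0)=0$, has a unique solution $s(t,x)$, which is continuous in $(t,x)$. So $\psi_t(x)=\phi_{s(t,x)}(x)$ is a continuous flow satisfying (2) and (3).

Let $|t|\leq1$. If $\phi_{[-1,1]}(x)$ avoids $B$, then $\psi_t(x)=\phi_t(x)$. Otherwise both points lie in $\phi_{[-2,2]}(B)$. This proves (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{continuous}]
Let $\Lambda=\omega(x)$, with $x\in\Lambda$, be the largest invariant subset of its neighborhood $N$. Suppose that $\Lambda$ contains a fixed point $\si$ and some other point. Then $x$ is neither fixed nor periodic. Take a flow box $V=\phi_{[-3a,3a]}(S)$ around $x$. Fix $\eps>0$ such that $V$ contains the ball of radius $3\eps$ about $x$, and $N$ contains the $2\eps$-neighborhood of $\Lambda$. Let $\de$ be given by topological stability, and $B$ by Lemma \ref{stop}.

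Since $x$ and $\si$ belong to $\omega(x)$, there are times
$$0<t_0<v_1<t_1<\dots<v_n<t_n$$
with $\phi_{t_i}(x)\in B$ and $d(\phi_{v_i}(x),x)<\eps$. Let $C$ be a compact neighborhood of $x$ in $S$. If $C$ is small, then $\phi_{t_i}(C)\subset B$ for all $i$, and $d(\phi_t(y),\phi_t(x))<\eps$ on $C\times[0,t_n]$. We may also assume that $(y,t)\mapsto\phi_t(y)$ is injective on this set, because $x$ is not periodic.

The set $\phi_{[-3a,3a]}(C)$ is a neighborhood of $x$, so $\dim C=n-1$ by (D4) and (D5). By (D1), there is an essential family $(F_i,G_i)_{i=1}^{n-1}$ in $C$. Apply Lemma \ref{stop} to
$$Z=\phi_{t_0}(C)\cup\phi_{t_n}(C)\cup\bigcup_{i=1}^{n-1}\phi_{t_i}(F_i),$$
and let $h$ be associated to the resulting flow $\psi$.

The paths $c_y(t)=h(\phi_t(y))$ satisfy the hypotheses of Lemma \ref{overflow}, with $V_i=V$. Indeed, $c_y(v_i)$ is within $3\eps$ of $x$. If $y\notin F_i$, then $\phi_{[v_i,v_{i+1}]}(y)$ avoids $Z$, so it is an arc of a $\psi$-orbit and its image has an increasing lift. If $y\in F_i$, then $c_y(t_i)$ is a fixed point.

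Let $y\notin\bigcup_iF_i$. Then $\phi_{(t_0,t_n)}(y)$ is a whole orbit of $\psi$, and it converges to a fixed point. Its image under $h$ is the whole $\phi$-orbit of $c_y(v_1)$. This orbit lies in $N$, hence in $\Lambda$, and it converges to a fixed point. By Lemma \ref{overflow}, such orbits cover a non-empty open set $U\subset\Lambda$. The orbit of $x$ enters $U$, so $\omega(x)$ is a single point. This is a contradiction.
\end{proof}

\section{Further Discussion}\label{further}

We close with some questions that our arguments leave open. Corollary \ref{cor} settles the Problem for all flows generated by vector fields. For general continuous flows, Theorem \ref{continuous} reduces it to a statement that does not mention fixed points.

\begin{question}
Does every topologically stable continuous flow on a closed manifold have finitely many chain components, all of them transitive?
\end{question}

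Theorem \ref{chains} suggests that the singularities of a topologically stable vector field have a kind of Morse index, but its proof does not produce one.

\begin{question}
Does every singularity of a topologically stable vector field have the homological Conley index of a sphere? In particular, is its Poincar\'e-Hopf index equal to $\pm1$?
\end{question}

Finally, Lemma \ref{overflow} needs the tracing orbits to depend continuously on a parameter. The shadowing property does not provide this, and by Theorem \ref{main} the example of \cite{Mu} is not weakly stable. This leaves a gap between the results of \cite{ALRS} and ours.

\begin{question}
Suppose that, for every $\eps>0$ and every smooth $Y$ close enough to $X$, each orbit of $Y$ is $\eps$-traced, up to reparametrization, by an orbit of $X$, and each orbit of $X$ by an orbit of $Y$. Can a singularity be attached to $CR(X)$?
\end{question}

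\begin{thebibliography}{ALRS}

\bibitem[ALRS]{ALRS} A. Arbieto, A. M. L\'opez, E. Rego and Y. S\'anchez, \emph{On the shadowableness of flows with hyperbolic singularities}, arXiv:2303.06131.

\bibitem[Be]{Be} A. Beck, \emph{On invariant sets}, Ann. of Math. (2) 67 (1958), 99--103.

\bibitem[BR]{BR} E. Buckminster and A. Rosevear, \emph{Foliations forcing closed orbits}, arXiv:2610.10558.

\bibitem[Co]{Co} C. Conley, \emph{Isolated invariant sets and the Morse index}, CBMS Regional Conference Series in Mathematics 38, Amer. Math. Soc., 1978.

\bibitem[dO]{dO} M. M. C. de Oliveira, \emph{$C^0$-density of structurally stable vector fields}, Bull. Amer. Math. Soc. 82 (1976), 786.

\bibitem[En]{En} R. Engelking, \emph{Dimension theory}, North-Holland, 1978.

\bibitem[FP]{FP} A. Fathi and P. Pageault, \emph{Smoothing Lyapunov functions}, Trans. Amer. Math. Soc. 371 (2019), 1677--1700.

\bibitem[FH]{FH} P. Fleming and M. Hurley, \emph{A converse topological stability theorem for flows on surfaces}, J. Differential Equations 53 (1984), 172--191.

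\bibitem[Ha]{Ha} S. Hayashi, \emph{Connecting invariant manifolds and the solution of the $C^1$ stability and $\Omega$-stability conjectures for flows}, Ann. of Math. (2) 145 (1997), 81--137.

\bibitem[Hu]{Hu} W. Hurewicz, \emph{Sur la dimension des produits cart\'esiens}, Ann. of Math. (2) 36 (1935), 194--197.

\bibitem[HW]{HW} W. Hurewicz and H. Wallman, \emph{Dimension theory}, Princeton University Press, 1941.

\bibitem[H1]{H1} M. Hurley, \emph{Consequences of topological stability}, J. Differential Equations 54 (1984), 60--72.

\bibitem[H2]{H2} M. Hurley, \emph{Fixed points of topologically stable flows}, Trans. Amer. Math. Soc. 294 (1986), 625--633.

\bibitem[KM1]{KM1} K. Kato and A. Morimoto, \emph{Topological stability of Anosov flows and their centralizers}, Topology 12 (1973), 255--273.

\bibitem[KM2]{KM2} K. Kato and A. Morimoto, \emph{Topological $\Omega$-stability of Axiom A flows with no $\Omega$-explosions}, J. Differential Equations 34 (1979), 464--481.

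\bibitem[Ko]{Ko} M. Komuro, \emph{Lorenz attractors do not have the pseudo-orbit tracing property}, J. Math. Soc. Japan 37 (1985), 489--514.

\bibitem[MSS]{MSS} K. Moriyasu, K. Sakai and N. Sumi, \emph{Vector fields with topological stability}, Trans. Amer. Math. Soc. 353 (2001), 3391--3408.

\bibitem[Mu]{Mu} S. Murakami, \emph{A shadowable chain recurrent set with an attached hyperbolic singularity}, arXiv:2501.04294.

\bibitem[Ni]{Ni} Z. Nitecki, \emph{On semi-stability for diffeomorphisms}, Invent. Math. 14 (1971), 83--122.

\bibitem[Ro]{Ro} C. Robinson, \emph{Stability theorems and hyperbolicity in dynamical systems}, Rocky Mountain J. Math. 7 (1977), 425--437.

\bibitem[Wa]{Wa} P. Walters, \emph{Anosov diffeomorphisms are topologically stable}, Topology 9 (1970), 71--78.

\bibitem[We]{We} L. Wen, \emph{Combined two stabilities imply Axiom A for vector fields}, Bull. Austral. Math. Soc. 48 (1993), 23--30.

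\bibitem[WW]{WW} X. Wen and L. Wen, \emph{No-shadowing for singular hyperbolic sets with a singularity}, arXiv:2003.05165.

\bibitem[Wh]{Wh} H. Whitney, \emph{Regular families of curves}, Ann. of Math. (2) 34 (1933), 244--270.

\end{thebibliography}

\end{document}
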